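\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Princ{\operatorname{Princ}}
\newcommand\Col{\operatorname{Col}}
\newcommand\con{\operatorname{con}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\ideal[1]{\mathord\downarrow #1}
\newcommand\filter[1]{\mathord\uparrow #1}

\begin{document}
\title[A short proof on principal congruences]
{A short proof of Cz\'edli's theorem on the ordered set of principal congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Princ(L)$ be the ordered set of principal congruences of a lattice $L$. G.~Cz\'edli proved that every ordered set with zero and a cofinal chain is of this form, and that countable lattices give exactly the countable directed ordered sets with zero. We give a short, self-contained proof of both statements. It uses one construction, a sum of lattices placed on the vertices and edges of a graph, whose congruences can be read off from those of the summands. We also show that directedness cannot replace the cofinal chain for ordered sets of size $\aleph_1$.
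\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
The study of the ordered set $\Princ(L)$ of principal congruences of a lattice $L$ goes back to Gr\"atzer~\cite{gr}. He represented every bounded ordered set as $\Princ(L)$, and asked in \cite[Problem 1]{gr} whether the same can be done for every directed ordered set with zero. Cz\'edli~\cite{cz} gave a positive answer for ordered sets with a cofinal chain, and hence for countable ones. Later papers, such as \cite{czfam} and \cite{grhom}, represent maps between bounded ordered sets as well. For unbounded ordered sets, we know of no proof other than that of \cite{cz}.

\subsection{Terminology}
Our general reference is Gr\"atzer~\cite{ltf}. We write $\con(x,y)$ for the congruence generated by $\pair xy$, and $\nabla$ for the largest congruence. In an ordered set $P$, let $\ideal c=\{x:x\le c\}$ and $\filter c=\{x:x\ge c\}$. A subset $C$ is \emph{cofinal} if $P=\bigcup_{c\in C}\ideal c$. Thus $P$ is the union of a chain of principal ideals exactly when it has a cofinal chain. We call $P$ \emph{directed} if any two of its elements have a common upper bound. Finite sets count as countable. Graphs may be infinite, but have no loops or multiple edges.

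\subsection{The result}
We give a new proof of the main theorem of \cite{cz}.

\begin{theorem}[Cz\'edli]\label{main}\
\begin{enumerate}[\upshape (i)]
\item Up to isomorphism, the ordered sets $\Princ(L)$ of countable lattices $L$ are exactly the countable directed ordered sets with zero.
\item Every ordered set with zero that is the union of a chain of principal ideals is isomorphic to $\Princ(L)$ for some lattice $L$.
\end{enumerate}
\end{theorem}

The following observation is not needed for the proof. It shows that the answer to Gr\"atzer's question is negative in general; we have not seen it recorded.

\begin{proposition}\label{sharp}
There is a directed ordered set with zero, of size $\aleph_1$, that is not isomorphic to $\Princ(L)$ for any lattice $L$.
\end{proposition}

\subsection{Method}
From Cz\'edli~\cite{cz} we keep the overall plan: color pairs of lattice elements by elements of $P$, as in \cite{czcol}, and climb a well-ordered cofinal chain, adding new bounds at each step. Two devices come from Gr\"atzer~\cite{gr}. A three-element chain, which is a part of his eleven-element lattice $S(p,q)$, forces an inequality between two congruences, and a spanning $M_3$ makes unwanted pairs generate $\nabla$. Sums of lattices along pairs of maps are also classical; see Graczy\'nska and Gr\"atzer~\cite{gg} and the account in \cite{czsum}.

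What is new is the way a step is carried out. We use a single sum over a graph, in which the entire lattice built so far sits at one vertex and copies of its principal filters sit on the adjacent edges. Lemma~\ref{sum} describes all congruences of such a sum, whatever the summands are. This removes the inner transfinite induction of \cite{cz}, along with its quasiorderings, its eight axioms for auxiliary structures, and its case analysis of weak perspectivities. (Here and below, comparisons refer to the May 2013 arXiv version of \cite{cz}; we have not checked the proof in the journal version.) No result of the papers cited is used.

\section{Auxiliary notions and lemmas}

\subsection{Colored lattices}
Fix an ordered set $P$ with least element $0$. Given a lattice $A$ and a map $\gamma\colon A^2\to P$, we call $\gamma(x,y)$ the \emph{color} of $\pair xy$, and write $\Col(A)$ for the range of $\gamma$.

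\begin{definition}
The lattice $A$, together with $\gamma$, is a \emph{colored lattice} if
\begin{enumerate}
\item[(C1)] $\theta_r=\{\pair xy:\gamma(x,y)\le r\}$ is a congruence for every $r\in P$;
\item[(C2)] every congruence that contains a pair of color $q$ includes $\theta_q$;
\item[(C3)] every nonzero element of $\Col(A)$ is the color of a covering pair $a\prec b$.
\end{enumerate}
A colored lattice $A'$ is an \emph{extension} of $A$ if $A$ is a convex sublattice of $A'$ and the pairs of $A$ keep their colors.
\end{definition}

By (C1), $\gamma$ is symmetric and $\gamma(x,x)=0$. By (C2), applied to the equality relation, no other pair has color $0$. Being an extension is clearly transitive.

\begin{lemma}\label{col}\
\begin{enumerate}[\upshape (i)]
\item If $A$ is a colored lattice, then $\Princ(A)\cong\Col(A)$.
\item The union of a nonempty chain of colored lattices, ordered by extension, is a colored lattice extending each of them.
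\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (C1) and (C2), $\con(u,v)=\theta_{\gamma(u,v)}$. Hence $\con(x,y)\subseteq\con(u,v)$ if and only if $\gamma(x,y)\le\gamma(u,v)$.

(ii) Any finitely many elements of the union lie in one member of the chain, and congruences restrict to congruences. This gives (C1) and (C2). Each member is convex in the union, so its covering pairs remain covering pairs. This gives (C3).
\end{proof}

\subsection{Sums over graphs}
Take a graph with vertex set $V$, edge set $E$, and at least three isolated vertices. Order $K=\{\bot\}\cup V\cup E\cup\{\top\}$ so that $\bot$ is least, $\top$ is greatest, and each edge lies above its two endpoints. Two distinct vertices lie on at most one common edge, so $K$ is a lattice.

Let $A_k$, $k\in K$, be pairwise disjoint lattices, called \emph{blocks}, with $A_\bot=\{o\}$ and $A_\top=\{i\}$. The other blocks need not be bounded. Whenever $v$ is an endpoint of $e$, let isotone maps $f_{ve}\colon A_v\to A_e$ and $g_{ve}\colon A_e\to A_v$ be given such that
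\begin{equation}\label{adj}
f_{ve}(x)\le y\iff x\le g_{ve}(y)\qquad(x\in A_v,\ y\in A_e).
\end{equation}
The \emph{sum} of this system is the set $L=\bigcup_{k\in K}A_k$ with the following relation. Each block keeps its ordering, $o$ is least, $i$ is greatest, and $x<y$ for those $x\in A_v$ and $y\in A_e$ that satisfy the two equivalent inequalities in \eqref{adj}. There are no other comparabilities. The left side of \eqref{adj} persists when $y$ increases, and the right side when $x$ decreases, so this relation is an ordering.

A family of congruences $\alpha_k$ of the blocks $A_k$, $k\in K$, is \emph{compatible} if each $f_{ve}$ sends $\alpha_v$ into $\alpha_e$ and each $g_{ve}$ sends $\alpha_e$ into $\alpha_v$.

\begin{lemma}\label{sum}
The sum $L$ is a lattice, and the blocks are convex sublattices of it. The congruences of $L$ other than $\nabla$ are exactly the unions of compatible families.
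\end{lemma}

\begin{proof}
Let $f_{kk}$ and $g_{kk}$ be the identity map of $A_k$. Take $x\in A_k$ and $y\in A_l$ with $k,l\in V\cup E$, and let $m=k\vee l$. If $m=\top$, then $i$ is the only upper bound of $x$ and $y$. Otherwise, we claim that
\begin{equation}\label{join}
x\vee y=f_{km}(x)\vee f_{lm}(y),
\end{equation}
with the right side computed in $A_m$. By definition, the right side is the least of the upper bounds lying in $A_m$. Suppose that $z\ne i$ is an upper bound in another block $A_e$. Then $m<e<\top$, so $k=l=m$ is an endpoint of the edge $e$. Both $x$ and $y$ are below $g_{me}(z)$, whence their join in $A_m$ is below $z$. This proves \eqref{join}. Dually, with $n=k\wedge l$, we have $x\wedge y=o$ if $n=\bot$, and otherwise
\begin{equation}\label{meet}
x\wedge y=g_{nk}(x)\wedge g_{nl}(y).
\end{equation}
Thus $L$ is a lattice, and the natural map $L\to K$ is a homomorphism. Its fibers, the blocks, are therefore convex sublattices. For a compatible family, replacing $x$ by an $\alpha_k$-congruent element changes \eqref{join} and \eqref{meet} only modulo $\alpha_m$ and $\alpha_n$, respectively. So the union of the family is a congruence, and it separates $o$ from $i$.

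Conversely, let $\alpha\ne\nabla$ be a congruence of $L$. Suppose that $o\equiv w$ modulo $\alpha$ for some $w\ne o$. Choose two isolated vertices whose blocks do not contain $w$, and elements $s$ and $t$ in these two blocks. Then $s=s\vee o\equiv s\vee w=i$ and likewise $t\equiv i$, so $o=s\wedge t\equiv i$, a contradiction. Hence $\{o\}$ is an $\alpha$-class, and dually so is $\{i\}$.

Next, suppose that $x\equiv y$ with $x$ and $y$ in distinct blocks. Passing to $x\wedge y$ and $x\vee y$, we may assume that $x<y$. Since $x\ne o$ and $y\ne i$, we have $x\in A_v$ and $y\in A_e$ for an edge $e=\{u,v\}$. For $w=g_{ue}(y)\in A_u$ we get $o=x\wedge w\equiv y\wedge w=w$, which has just been excluded.

So $\alpha$ is the union of its restrictions to the blocks. For an endpoint $v$ of $e$ and $x,x'\in A_v$, put $z=f_{ve}(x\wedge x')$. By \eqref{join}, $f_{ve}(x)=x\vee z$ and $f_{ve}(x')=x'\vee z$. Hence $f_{ve}$ preserves $\alpha$, and dually so does $g_{ve}$.
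\end{proof}

\section{Extensions of colored lattices}

\begin{lemma}\label{ext}
Let $B$ be a colored lattice, and let $d\in P$ be strictly greater than every element of $\Col(B)$. Then $B$ has an extension $L$ with $\Col(L)=\ideal d$ and $|L|\le\max\{|B|,|P|,\aleph_0\}$.
\end{lemma}

\begin{proof}
Let $Q=\{p\in P:0<p<d\}$. Consider the following subchains of $P$:
\[
D_p=\{0,p\}\quad(p\in Q),\qquad T_{pq}=\{0,p,q\}\quad(p<q\text{ in }Q).
\]
On each of them, put $\gamma(x,x)=0$ and $\gamma(x,y)=\max\{x,y\}$ for $x\ne y$. Then $\theta_r$ collapses the elements in $\ideal r$ and nothing else, so (C1) holds for these chains.

For each nonzero $p\in\Col(B)$, use (C3) to choose $a_p\prec b_p$ in $B$ of color $p$. Let $F_p$ be the filter $\filter{a_p}$ of $B$. With the colors it inherits from $B$, it also satisfies (C1).

We define a graph by listing its blocks, of which we take disjoint copies, leaving $B$ itself unchanged. The vertex blocks are $B$, the chains $D_p$, and three one-element lattices, which stay isolated and have only the color $0$. For $p<q$ in $Q$, an edge with block $T_{pq}$ joins $D_p$ to $D_q$. For each nonzero $p\in\Col(B)$, an edge with block $F_p$ joins $B$ to $D_p$. The maps are as follows.
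\[
\renewcommand\arraystretch{1.25}
\begin{array}{c|c|c|c}
A_v&A_e&f_{ve}(x)&g_{ve}(y)\\ \hline
D_s,\ s\in\{p,q\}&T_{pq}&x&\max\{z\in D_s:z\le y\}\\
B&F_p&x\vee a_p&y\\
D_p&F_p&x&y\wedge b_p
\end{array}
\]
In the last row, $D_p$ is identified with the two-element interval $[a_p,b_p]$ of $B$; this identification preserves colors. In each row the maps are isotone and satisfy \eqref{adj}. Let $L$ be the sum. Pairs within a block keep their colors, and all other pairs get the color $d$.

By Lemma~\ref{sum}, $L$ is a lattice with $B$ as a convex sublattice. Clearly $\Col(L)=\ideal d$, and $|L|$ is bounded as stated. Each $p\in Q$ is the color of the covering pair $D_p$, and $d$ is the color of $o\prec s$, where $\{s\}$ is an isolated block. So (C3) holds.

To check (C1), let $r\in P$. If $r\ge d$, then $\theta_r=\nabla$. Otherwise $\theta_r$ is the union of the congruences $\theta_r$ of the blocks, and by Lemma~\ref{sum} it suffices to see that these are compatible. The maps in the first row never increase an element of $P$, so they send elements of $\ideal r$ into $\ideal r$. The maps in the other two rows are restrictions of polynomials of $B$. Hence all of them preserve $\theta_r$.

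To check (C2), let $\alpha\ne\nabla$ be a congruence of $L$. By Lemma~\ref{sum}, $\alpha$ contains no pair of color $d$, and all maps in the table preserve $\alpha$. Let
\[
I=\{p\in Q:\alpha\text{ collapses }D_p\}.
\]
Only the pairs $\pair xx$ have color $0$, so it suffices to prove that $I$ is a down-set of $Q$ and that
\begin{equation}\label{key}
\text{a pair of color }p\in Q\text{ belongs to }\alpha\text{ if and only if }p\in I.
\end{equation}

In $T_{pq}$, the pair $\pair 0p$ and the chain $D_p$ are mapped onto each other, so $\pair 0p\in\alpha$ if and only if $p\in I$. Both $\pair 0q$ and $\pair pq$ are mapped onto $D_q$, so if either is in $\alpha$, then $q\in I$. Conversely, if $q\in I$, then $\alpha$ contains the pair $\pair 0q$ of $T_{pq}$, and therefore collapses all of $T_{pq}$; in particular, $p\in I$. Thus $I$ is a down-set, and \eqref{key} holds in $T_{pq}$.

By (C2) for $B$, a pair of color $p$ in $B$ belongs to $\alpha$ if and only if $\pair{a_p}{b_p}$ does. The maps carry $\pair{a_p}{b_p}$ through $F_p$ onto $D_p$ and back, so \eqref{key} holds in $B$. Finally, any pair in a block $F_q$ and the same pair in $B$ have equal colors and are mapped onto each other. So \eqref{key} holds in $F_q$ too.
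\end{proof}

\begin{remark}
If $P$ has a greatest element $d\ne0$, take $B$ with one element. No filters $F_p$ occur, and $L$ has length at most $5$ and is finite when $P$ is. This recovers the theorem of \cite{gr}, with three elements for each pair $p<q$ in place of five.
\end{remark}

\begin{remark}
Here is why we copy the whole filter $\filter{a_p}$. Suppose that we only placed a two-element chain $a'<b'\prec i$ above $a_p<b_p$. For $x\in B$ with $x>b_p$, we would have $b'\vee b_p=b'$ and $b'\vee x=i$, so the old pair $\pair{b_p}x$ would generate $\nabla$. The horizontal extension in the arXiv version of \cite{cz} appears to meet this obstacle when $p$ is a color from an earlier step.
\end{remark}

\section{Climbing a cofinal chain}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with (ii). Let $C'$ be a cofinal chain in $P$ containing $0$. We thin it out in the usual way. Choose a well-ordering $\sqsubset$ of the set $C'$ with $0$ first, and let $C$ consist of the elements that are greater, in $P$, than all their $\sqsubset$-predecessors. The two orderings agree on $C$, and for $x\in C'$ the $\sqsubset$-first element of $C'\cap\filter x$ lies in $C$. So $C$ is a well-ordered cofinal chain in $P$, and $0\in C$.

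Let $\kappa=\max\{|P|,\aleph_0\}$. By recursion on $d\in C$, we define colored lattices $L_d$, each extending the earlier ones, with $\Col(L_d)=\ideal d$ and $|L_d|\le\kappa$. Let $L_0$ have one element. For $d>0$, the union
\[
B=\bigcup\{L_c:c\in C,\ c<d\}
\]
is a colored lattice by Lemma~\ref{col}(ii). It has at most $\kappa$ elements, and all its colors are strictly less than $d$. Let $L_d$ be an extension of $B$ given by Lemma~\ref{ext}.

Now $L=\bigcup_{d\in C}L_d$ is a colored lattice with $\Col(L)=\bigcup_{d\in C}\ideal d=P$. By Lemma~\ref{col}(i), $\Princ(L)\cong P$. This proves (ii), with $|L|\le\kappa$.

For (i), let $P=\{p_0,p_1,\dots\}$ be a countable directed ordered set with zero, listed with repetitions if necessary. Choose $c_0\le c_1\le\cdots$ in $P$ with $c_n\ge p_n$. This chain is cofinal, so the construction above applies, and $L$ is countable because $\kappa=\aleph_0$. Conversely, if $L$ is a countable lattice, then $\Princ(L)$ is countable, and its zero is $\con(x,x)$. It is directed because any two pairs lie in a common interval $[u,v]$, which $\con(u,v)$ collapses.
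\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $L$ be a lattice, fix $w\in L$, and put
\[
S=\{\con(x,y):x\le w\le y\}.
\]
Every pair lies in an interval containing $w$, so $S$ is cofinal in $\Princ(L)$. If $x,x'\le w\le y,y'$, then
\[
\con(x,y)\vee\con(x',y')=\con(x\wedge x',\,y\vee y'),
\]
since each side is the least congruence identifying $x,x',y,y'$ with $w$. So any two members of $S$ have a least upper bound in $\Princ(L)$. Consequently, if no two incomparable elements of $\Princ(L)$ have a least upper bound, then $S$ is a cofinal chain.

Let $P$ consist of a zero and all pairs $\pair Xj$, where $X$ is a finite subset of $\omega_1$ and $j\in\{0,1\}$. Let $\pair Xj<\pair Yk$ mean that $X\subsetneq Y$. Then $P$ is directed and $|P|=\aleph_1$. If $\pair Zk$ is an upper bound of two incomparable elements, then so is $\pair Z{1-k}$; hence they have no least upper bound. A chain in $P$ contains at most one pair $\pair Xj$ for each value of $|X|$, so some $\xi\in\omega_1$ belongs to none of its sets $X$. Then $\pair{\{\xi\}}0$ has no upper bound in the chain. Thus $P$ has no cofinal chain, and it is not isomorphic to any $\Princ(L)$.
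\end{proof}

\end{document}
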